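\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\plim}{\stackrel{\prob}{\longrightarrow}}
\newcommand{\op}{o_{\scriptscriptstyle\prob}}
\newcommand{\Der}{D^{\scriptscriptstyle\mathrm{(er)}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setenumerate{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Local clustering in the erased configuration model:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

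\begin{document}
\maketitle

\begin{abstract}
In the erased configuration model with power-law exponent $\tau\in(2,3)$, the local clustering coefficient $c(k)$ is first flat in $k$, then decays logarithmically, and finally decays as $k^{-2(3-\tau)}$. We give a short proof of this theorem of van der Hofstad, van Leeuwaarden and Stegehuis, based on the probability of a single edge and a standard concentration inequality for random permutations. In the two upper ranges the proof gives the asymptotics for all vertices simultaneously. In the flat range we confirm the original statement for $\tau\le(3+\sqrt5)/2$. For larger $\tau$ that statement is false in part of the range, and we prove a corrected version.
\end{abstract}

\section{Introduction}

Many real-world networks have power-law degrees and contain many triangles. The local clustering coefficient $c(k)$ links these two features: it is the chance that two neighbors of a vertex of degree $k$ are adjacent. In data, $c(k)$ typically decreases with $k$, which is often read as a sign of hierarchy~\cite{ravasz,vazquez}. To judge such observations, one needs to know how $c(k)$ behaves in a graph that is random apart from its degrees.

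Van der Hofstad, van Leeuwaarden and Stegehuis~\cite{HLS} studied this question for the erased configuration model with degree exponent $\tau\in(2,3)$. They found three ranges of $k$, in agreement with earlier results for the hidden-variable model~\cite{spectrum}. Their proof selects, in each range, a set of dominant degree pairs. It treats this set by convergence of random measures and a case analysis of the variance, and bounds the complement by a separate collection of double integrals. Gao, van der Hofstad, Southwell and Stegehuis~\cite{GHSS} follow the same strategy for uniform random graphs. Related work covers global clustering~\cite{HHLS}, hyperbolic random graphs~\cite{hyperbolic} and weights with infinite mean~\cite{CHG}.

In this paper we give a shorter proof. Once the neighbors of a vertex are revealed, its triangles are just the edges inside a known set. One concentration estimate for edge counts controls both the neighborhood and the edges inside it. This settles the two upper ranges together, for every vertex at once. The lowest range takes one short second moment computation, and all constants come from a single one-dimensional integral. Apart from textbook probability, the only result we quote is the Talagrand--McDiarmid inequality for permutations.

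The theorem of~\cite{HLS} cannot be proved exactly as printed, because its lowest range is too wide when $\tau>(3+\sqrt5)/2\approx2.618$. For example, when $\tau=2.9$ and $k=\lfloor n^{1/4}\rfloor$, there are many vertices of degree $k$, but with high probability none lies in a triangle. We prove the two upper ranges for all $\tau$, and the whole lowest range for $\tau\le(3+\sqrt5)/2$. For larger $\tau$ we determine where the formula holds and what replaces it elsewhere, up to one critical scale of $k$.

Section~\ref{sec:basic} defines the model. Section~\ref{sec:main} states the results and reduces them to three propositions. After the preliminaries in Section~\ref{sec:prelim}, these are proved in Sections~\ref{sec:sums}--\ref{sec:second}.

\section{Basic notions}\label{sec:basic}

\paragraph{Notation.}
Limits are taken as $n\to\infty$, and $k$ may depend on $n$. We write $x\ll y$ if $x/y\to0$, $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ is bounded away from $0$ and $\infty$. The symbols $\plim$ and $\op$ refer to convergence in probability, and w.h.p.\ means with probability tending to one. An estimate that holds along every sequence in a range holds uniformly between any two such sequences, and we use this without comment.

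\paragraph{The configuration model.}
Let $D_1,\dots,D_n$ be independent copies of a positive integer-valued variable $D$ with mean $\mu$ and
\begin{equation}\label{eq:law}
\prob(D=j)\sim Cj^{-\tau}\quad\text{as }j\to\infty,\qquad \tau\in(2,3).
\end{equation}
If their sum is odd, increase $D_n$ by one. Put $L_n=\sum_uD_u$ and $d_{\max}=\max_uD_u$. Give vertex $u$ exactly $D_u$ half-edges, and pair all half-edges by a uniform perfect matching. Deleting loops and merging parallel edges gives the \emph{erased configuration model} $G$~\cite{BDM}. We write $\Der_w$ for the degree of $w$ in $G$, and $\ell_w=D_w-\Der_w$ for the number of half-edges that $w$ loses. Probability and expectation given $D_1,\dots,D_n$ are denoted by $\prob_n$ and $\expec_n$.

\paragraph{Counting triangles.}
Let $\triangle(w)$ be the number of triangles of $G$ that contain $w$, and $N_k$ the number of vertices with $\Der_w=k$. For $k\ge2$ with $N_k\ge1$, define
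\begin{equation}
c(k)=\frac{2\triangle_k}{N_k\,k(k-1)},\qquad \triangle_k=\sum_{w\colon\Der_w=k}\triangle(w).
\end{equation}

\section{Main results}\label{sec:main}

Throughout, we use the abbreviations
\[
A=-\Gamma(2-\tau),\qquad \kappa=\mu^{-\tau}C^2A,\qquad k_0=n^{(\tau-2)/(\tau-1)},\qquad f_n=n^{2-\tau}\log n,\qquad \tau_*=\tfrac{3+\sqrt5}{2}.
\]
Our first theorem is~\cite[Theorem 3.1]{HLS}, corrected in Range I and made uniform in Ranges II and III.

\begin{theorem}\label{thm:main}
Let $G$ be the erased configuration model with degrees as in~\eqref{eq:law}.
\begin{description}[font=\normalfont]
\item[(Range I.)] Let $2\le k\ll k_0$ and $\prob(D=k)>0$. If $\tau>\tau_*$, assume also that
\begin{equation}\label{eq:extra}
k\le n^{1/(\tau-1)^2+o(1)}\qquad\text{and}\qquad k^{\tau-2}\ll n^{3-\tau}\log n .
\end{equation}
Then $N_k\ge1$ w.h.p., and
\begin{equation}\label{eq:I}
\frac{c(k)}{n^{2-\tau}\log n}\plim\frac{3-\tau}{\tau-1}\,\mu^{-\tau}C^2A .
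\end{equation}
\item[(Range II.)] For $ak_0\le k\ll\sqrt n$, with $a>0$ fixed,
\begin{equation}
\frac{c(k)}{n^{2-\tau}\log(n/k^2)}\plim\mu^{-\tau}C^2A .
\end{equation}
\item[(Range III.)] For $\sqrt n\ll k\le d_{\max}$,
\begin{equation}
\frac{c(k)}{n^{5-2\tau}k^{2\tau-6}}\plim\mu^{3-2\tau}C^2A^2 .
\end{equation}
\end{description}
In Ranges II and III the convergence is uniform over all $k$ for which $c(k)$ is defined. That is, for any $\omega_n\to\infty$, the largest difference between the two sides, over all $k$ with $N_k\geq1$ in $[ak_0,\sqrt n/\omega_n]$ and in $[\omega_n\sqrt n,d_{\max}]$ respectively, is $\op(1)$.
\end{theorem}

The uniformity matters. Only about $nk^{1-\tau}$ vertices have degree at least $k$, so most integers $k\gg n^{1/\tau}$ are not the degree of any vertex. This affects all of Range III. Theorem~\ref{thm:main} covers every degree in Ranges II and III that does occur, so $k$ may even be chosen after seeing the graph. The assumption $\prob(D=k)>0$ is automatic for large $k$, and is implicit in~\cite{HLS}.

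\paragraph{The extra condition in Range I.}
Condition~\eqref{eq:extra} does not appear in~\cite{HLS}. The next theorem shows why it is needed.

\begin{theorem}\label{thm:small}
Let $2\le k\ll k_0$ and $\prob(D=k)>0$, and write $k=n^{\beta_n}$.
\begin{enumerate}
\item If $k\ll n^{1/\tau}$ and $k^{\tau-2}\ll n^{3-\tau}\log n$, then $N_k\ge1$ w.h.p., and
\begin{equation}\label{eq:min}
\frac{c(k)}{f_n}=\kappa\min\Big\{\frac{3-\tau}{\tau-1},\ \frac{4-\tau-2(\tau-1)\beta_n}{\tau-2}\Big\}+\op(1).
\end{equation}
\item If $k\ll n^{1/\tau}$ and $k^{\tau-2}\gg n^{3-\tau}\log n$, then w.h.p.\ $N_k\ge1$ and $c(k)=0$.
\item If $n^{1/\tau}=O(k)$, then $\liminf_n\prob(N_k=0)>0$. If $k\gg n^{1/\tau}$, then $N_k=0$ w.h.p.
\end{enumerate}
\end{theorem}

The first term in the minimum is the smaller one exactly when $\beta_n\le1/(\tau-1)^2$. Moreover,
\begin{equation}\label{eq:exponents}
\frac{\tau-2}{\tau-1}\le\min\Big\{\frac1\tau,\frac1{(\tau-1)^2},\frac{3-\tau}{\tau-2}\Big\}\ \text{ if }\tau\le\tau_*,
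\qquad
\frac1{(\tau-1)^2}<\frac1\tau<\frac{\tau-2}{\tau-1}\ \text{ if }\tau>\tau_* .
\end{equation}
Hence part (i) implies Range I of Theorem~\ref{thm:main}. For every $\tau>\tau_*$, parts (i) and (ii) show that \eqref{eq:I} fails for $k=\lfloor n^\beta\rfloor$ with $1/(\tau-1)^2<\beta<1/\tau$, although this $k$ lies in Range I. In case (i) the vertices of degree $k$ have too few half-edges between them to reach the largest hubs. In case (ii) their expected number of triangles tends to zero. The same threshold is visible in~\cite[Section 5.3]{HLS}, where the variance estimate uses $k_0k^{\tau-1}=O(n)$, which holds only for $k=O(n^{1/(\tau-1)^2})$.

Up to passing to subsequences, Theorem~\ref{thm:small} omits only the scale $k^{\tau-2}\asymp n^{3-\tau}\log n$, which meets Range I only if $\tau>\tau_*$. There $\triangle_k$ is bounded in probability, and we do not determine its limit law.

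\subsection{Overview of the proof}

As in~\cite{HLS}, we condition on the degrees and compare edge probabilities with $p(D_u,D_v)$, where
\[
p(x,y)=\phi(xy/L_n),\qquad \phi(z)=1-\me^{-z}.
\]
By Section~\ref{sec:degrees} we may take the degrees to be deterministic and \emph{regular} in the sense of~\eqref{eq:reg}. The three propositions below concern such degrees. Put $\pi_u=D_u/L_n$ and
\begin{equation}
t(k)=\sum_{u,v}p(k,D_u)\,p(k,D_v)\,p(D_u,D_v),\qquad
\sigma(x)=\sum_{u,v\colon D_u,D_v\le x}\pi_u\pi_v\,p(D_u,D_v).
\end{equation}
Both sums run over ordered pairs and include $u=v$.

\begin{proposition}[Degree sums]\label{prop:sums}
\leavevmode
\begin{enumerate}
\item If $\sqrt n\ll x=O(n^{1/(\tau-1)})$, then $\sigma(x)\sim\kappa n^{2-\tau}\log(x^2/n)$.
\item If $ak_0\le k\ll\sqrt n$, then $t(k)\sim\kappa k^2n^{2-\tau}\log(n/k^2)$.
\item If $\sqrt n\ll k\le d_{\max}$, then $t(k)\sim\mu^{3-2\tau}C^2A^2n^{5-2\tau}k^{2\tau-4}$.
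\end{enumerate}
\end{proposition}

\begin{proposition}[Single vertices]\label{prop:vertex}
Fix $a,\eps>0$. W.h.p., every vertex $w$ with $D_w\ge ak_0$ satisfies
\[
\ell_w\le\eps D_w\qquad\text{and}\qquad|2\triangle(w)-t(D_w)|\le\eps\,t(D_w)+\eps D_wk_0f_n .
\]
\end{proposition}

Call an ordered pair of half-edges of $w$ \emph{closed} if their partners lie at two adjacent vertices of $G$, both different from $w$. Let $Y_w$ count the closed pairs at $w$. Then $Y_w\ge2\triangle(w)$, with equality if $\ell_w=0$.

\begin{proposition}[Sets of vertices]\label{prop:set}
Let $V$ be a set of vertices with $D_w=k\geq2$ for all $w\in V$. Put $K=k|V|$ and $M=k(k-1)|V|$. If $Mf_n\to\infty$, then
\[
\frac1{Mf_n}\sum_{w\in V}Y_w=\kappa\min\Big\{\frac{3-\tau}{\tau-1},\ \frac{2\log K}{(\tau-2)\log n}-1\Big\}+\op(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Ranges II and III]
We first check that $kk_0f_n=O(t(k))$ in both ranges. Write $k_0=n^{1/2-2\delta}$, so that $\delta>0$. In Range II the ratio $t(k)/(kk_0f_n)$ is of order $(k/k_0)\log(n/k^2)/\log n$. This is at least $2\delta a$ for $k\le n^{1/2-\delta}$, and at least $n^\delta/\log n$ for larger $k$. In Range III the ratio is of order $n^{3-\tau}k^{2\tau-5}/(k_0\log n)$. This is monotone in $k$, and tends to infinity both for $k=\sqrt n$ and for $k\asymp n^{1/(\tau-1)}$.

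Now let $\eps\to0$ slowly in Proposition~\ref{prop:vertex}. W.h.p., every vertex $w$ whose degree $\Der_w=k$ lies in Range II or III has $D_w\ge k$, hence $D_w\sim k$ and $2\triangle(w)\sim t(D_w)\sim t(k)$, uniformly in $w$. Averaging over the vertices of degree $k$ gives $c(k)\sim t(k)/k^2$, and Proposition~\ref{prop:sums} completes the proof.
\end{proof}

Theorem~\ref{thm:small}, and with it Range I, is deduced from Proposition~\ref{prop:set} in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular degree sequences}\label{sec:degrees}

Let $Q_n(x)$ be the number of vertices with $D_u>x$. We call the degrees \emph{regular} if, for some constant $B$,
\begin{equation}\label{eq:reg}
Q_n(x)\le Bnx^{1-\tau}\ \ (x>0),\qquad
Q_n(x)\sim\frac{C}{\tau-1}\,nx^{1-\tau}\ \ (1\ll x\ll n^{1/(\tau-1)}),\qquad L_n\sim\mu n .
\end{equation}
Similar conditions are used in~\cite{GHSS}. We verify them with the classical Poisson representation of order statistics, which was applied to configuration models in~\cite{DHLS}.

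\begin{lemma}\label{lem:reg}
The degree sequences for all $n$ can be coupled so that they are almost surely regular.
\end{lemma}
\begin{proof}
Let $T_1<T_2<\cdots$ be the points of a unit-rate Poisson process $\Pi$. The ratios $T_i/T_{n+1}$, $i\le n$, are distributed as the order statistics of $n$ uniform variables. The quantile transform, followed by a random labelling, therefore gives an i.i.d.\ sample with
\[
Q_n(x)=\min\big\{n,\ \Pi\big(T_{n+1}\prob(D>x)\big)\big\}\qquad\text{for all }x\ge0 .
\]
Almost surely $T_{n+1}\sim n$, $\Pi(z)\sim z$ as $z\to\infty$, and $\sup_{z>0}\Pi(z)/z<\infty$. Since $\prob(D>x)\sim Cx^{1-\tau}/(\tau-1)$, the first two conditions hold. Also $L_n/n=\sum_{j\ge0}Q_n(j)/n\to\sum_{j\ge0}\prob(D>j)=\mu$ by dominated convergence. The parity correction only affects $B$.
\end{proof}

By bounded convergence, an event whose $\prob_n$-probability tends to one for all regular degrees holds w.h.p. We therefore fix regular degrees until Section~\ref{sec:small}, and let implicit constants depend on them.

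By~\eqref{eq:reg}, the $i$th largest degree is at most $(Bn/i)^{1/(\tau-1)}$. In particular $d_{\max}\le\bar d:=(Bn)^{1/(\tau-1)}$. Integration by parts gives, for $x>0$,
\begin{equation}\label{eq:moments}
\sum_{D_u>x}D_u=O(nx^{2-\tau}),\qquad \sum_{D_u>x}D_u^{\tau-2}=O(n/x),\qquad \sum_{D_u\le x}D_u^2=O(nx^{3-\tau}).
\end{equation}
Consequently
\begin{equation}\label{eq:s}
\max_u\pi_u=O(1/k_0),\qquad s:=\sum_u\pi_u^2=O(k_0^{-2})=o(n^{2-\tau}).
\end{equation}
All constants in our theorems come from the increasing function $\psi(x)=\sum_v\pi_v\,p(x,D_v)$.

\begin{lemma}\label{lem:psi}
We have $\psi(x)=O((x/n)^{\tau-2})$ for all $x>0$, and $\psi(x)\sim CA\mu^{1-\tau}(x/n)^{\tau-2}$ for $k_0\ll x\ll n$.
\end{lemma}
\begin{proof}
With $g(z)=z\phi(z)$,
\[
x\psi(x)=\sum_vg(xD_v/L_n)=\int_0^\infty g'(z)\,Q_n(zL_n/x)\dd z .
\]
The ratio of $Q_n(zL_n/x)$ to $n(x/L_n)^{\tau-1}$ is at most $Bz^{1-\tau}$. For $k_0\ll x\ll n$ it tends to $Cz^{1-\tau}/(\tau-1)$. Since $0\le g'(z)\le2\min(1,z)$, the function $g'(z)z^{1-\tau}$ is integrable. This gives the bound. Dominated convergence gives the asymptotics, because
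\[
\frac1{\tau-1}\int_0^\infty g'(z)z^{1-\tau}\dd z=\int_0^\infty\phi(z)z^{1-\tau}\dd z=\frac{\Gamma(3-\tau)}{\tau-2}=A.\qedhere
\]
\end{proof}

\subsection{Edge probabilities and edge counts}

Suppose that we have revealed the partners of at most $d_{\max}+4$ half-edges, possibly none. The unpaired half-edges are again matched uniformly, and we call this matching the \emph{remainder}. Let $D'_u$ be the number of unpaired half-edges at $u$. The following estimate uses the familiar argument of pairing one half-edge at a time, as in~\cite{HHV}.

\begin{lemma}\label{lem:edge}
Uniformly over $u\ne v$ and over the revealed edges, the remainder joins $u$ to $v$ with probability $(1+o(1))\,p(D'_u,D'_v)$.
\end{lemma}
\begin{proof}
List the unpaired half-edges of $u$ as $\xi_1,\xi_2,\dots$, and condition on none of $\xi_1,\dots,\xi_i$ being paired to $v$. The unpaired half-edges that are neither at $v$ nor among $\xi_1,\dots,\xi_i$ remain exchangeable. There are $(1-o(1))L_n$ of them, and at most $i\le d_{\max}$ are partners of $\xi_1,\dots,\xi_i$. So $\xi_{i+1}$ is such a partner with probability $o(1)$. Otherwise, given the partners of $\xi_1,\dots,\xi_i$, its partner is uniform among $(1-o(1))L_n$ half-edges that include all $D'_v$ half-edges of $v$. Thus $\xi_{i+1}$ is paired to $v$ with conditional probability $(1+o(1))D'_v/L_n$, which is $o(1)$. Multiplying over $i$, there is no edge with probability $\exp(-(1+o(1))D'_uD'_v/L_n)$. Finally, $\phi(\theta z)$ lies between $\phi(z)$ and $\theta\phi(z)$ for all $\theta,z>0$.
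\end{proof}

We use McDiarmid's form~\cite{McD} of Talagrand's inequality for permutations~\cite{Tal}, in the following special case. Let $Y\ge0$ be a function of a uniform random permutation, with median $\nu$. Suppose that swapping two entries changes $Y$ by at most $2$, and that whenever $Y=y$, the values of at most $4y$ entries force $Y\ge y$. Then, for an absolute constant $b_0>0$ and all $z>0$,
\begin{equation}\label{eq:mcd}
\prob(|Y-\nu|\ge z)\le4\exp\big(-b_0z^2/(\nu+z)\big).
\end{equation}
Pairing consecutive entries of the permutation gives a uniform perfect matching. Call a nonnegative function $Y$ of the matching \emph{admissible} if re-pairing the ends of two edges changes it by at most $2$, and if whenever $Y=y$, the presence of at most $2y$ edges forces $Y\ge y$. Then~\eqref{eq:mcd} applies. Integrating it gives $|\expec Y-\nu|=O(1+\sqrt\nu)$, while $\nu\le2\expec Y$ by Markov's inequality. So for admissible $Y$ and absolute constants $b_1,b_2>0$,
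\begin{equation}\label{eq:conc}
\prob(|Y-\expec Y|\ge z)\le b_1\exp\big(-b_2z^2/(\expec Y+z)\big).
\end{equation}

Put $m=\lceil(\log n)^{\tau/2}\rceil$. Since $\tau>2$, we have $m^{1/(\tau-1)}\ll\log n\ll m$.

\begin{lemma}\label{lem:count}
Let $F$ be a set of pairs of distinct vertices, let $Y$ be the number of these pairs that are joined in the remainder, and let $\lambda=\sum_{\{u,v\}\in F}p(D'_u,D'_v)$. For fixed $\eps>0$, uniformly in $F$ and the revealed edges,
\[
|Y-\lambda|\le\eps\lambda+m-1\qquad\text{with probability }1-O(n^{-3}).
\]
\end{lemma}
\begin{proof}
The function $Y$ is admissible, and its mean is $(1+o(1))\lambda$ by Lemma~\ref{lem:edge}. Apply~\eqref{eq:conc} with $z=\eps\lambda/2+m-1$. Then $z^2/(\expec Y+z)\ge z/(1+4/\eps)\gg\log n$.
\end{proof}

\subsection{Lost half-edges}

Let $\cA$ be either the sure event, or an event that prescribes the partners of two half-edges of $w$, with these partners at two distinct vertices other than $w$.

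\begin{lemma}\label{lem:loss}
There is an absolute constant $b>0$ with the following property. For fixed $\eps>0$ and any $0\le k\ll k_0$,
\[
\prob_n(\ell_w\ge j\mid\cA)=o(1)\,\me^{-bj},
\]
uniformly over $w$, $\cA$ and $j\ge1$ with $D_w\le k+j/\eps$.
\end{lemma}
\begin{proof}
The loss $\ell_w$ is at most the number of unprescribed half-edges of $w$ that lie in a loop or a multiple edge. Reveal the partner of one unprescribed half-edge. With probability $O(1/k_0)$ it lies at $w$ or at a vertex named in $\cA$. If it lies at another vertex $v$, then a second edge $wv$ appears with probability at most $(1+o(1))p(D_w,D_v)$. Hence
\[
\expec_n[\ell_w\mid\cA]=O\big(D_w/k_0+D_w\psi(D_w)\big)=O\big(D_w/k_0+(D_w/k_0)^{\tau-1}\big).
\]
This is $o(1)$ if $D_w\le2k$. Otherwise $D_w\le 2j/\eps$, and it is $o(D_w)$ because $\psi(d_{\max})=o(1)$. In both cases the mean is $o(j)$, so the probability is $o(1)$ by Markov's inequality.

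Next, $\ell_w$ is an admissible function of the remainder: its value is forced by the loops and multiple edges at $w$, which comprise at most $2\ell_w$ edges. By~\eqref{eq:conc} with $z=j/2$, the probability is also at most $b_1\me^{-b_2j/4}$. Take the geometric mean of the two bounds.
\end{proof}

\section{Analysis of the degree sums}\label{sec:sums}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
(i) We use $p(D_u,D_v)\le\min(1,D_uD_v/L_n)$ and~\eqref{eq:moments}. In the sum of $\pi_u\pi_vp(D_u,D_v)$, the pairs with both degrees at most $\sqrt n$ contribute at most $L_n^{-3}(\sum_{D_u\le\sqrt n}D_u^2)^2=O(n^{2-\tau})$. Those with both degrees above $\sqrt n$ contribute at most $(\sum_{D_u>\sqrt n}\pi_u)^2=O(n^{2-\tau})$. By symmetry and Lemma~\ref{lem:psi},
\[
\sigma(x)+O(n^{2-\tau})=2\sum_{\sqrt n<D_u\le x}\pi_u\psi(D_u)\sim2CA\mu^{-\tau}n^{1-\tau}\sum_{\sqrt n<D_u\le x}D_u^{\tau-1}.
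\]
The last sum equals $(\tau-1)\int_{\sqrt n}^xy^{\tau-2}Q_n(y)\dd y+O(n)$. Let $\omega=\log(x/\sqrt n)$. Use the asymptotics in~\eqref{eq:reg} for $y\le x/\omega$, and the upper bound for $y>x/\omega$. The sum is then $(1+o(1))Cn\omega+O(n\log\omega)\sim Cn\omega$, which proves (i).

(ii) Let $\omega=\log(n/k^2)$. We have $p(k,D_u)\le k\pi_u$, with asymptotic equality when $D_u\le n/(k\omega)$. Therefore
\[
(1-o(1))\,k^2\sigma\big(n/(k\omega)\big)\le t(k)\le k^2\sigma(n/k)+2k\sum_{D_u>n/k}\psi(D_u).
\]
The last term is $O(k^2n^{2-\tau})$ by Lemma~\ref{lem:psi} and~\eqref{eq:moments}. Now apply (i) to both sides.

(iii) Choose $y$ with $n/k\ll y\ll\sqrt n$. We have $p(D_u,D_v)\le L_n\pi_u\pi_v$, with asymptotic equality when $D_u,D_v\le y$. Also $\sum_{D_u>y}\pi_u=O(y^{2-\tau})=o(\psi(k))$. Therefore
\[
(1-o(1))\,L_n\Big(\psi(k)-\sum_{D_u>y}\pi_u\Big)^2\le t(k)\le L_n\psi(k)^2 .
\]
So $t(k)\sim L_n\psi(k)^2$, and Lemma~\ref{lem:psi} gives the claim.
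\end{proof}

\section{Triangles at a single vertex}\label{sec:vertex}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
The bound on $\ell_w$ follows from Lemma~\ref{lem:loss}, with $k=0$ and $j=\eps D_w$, and a union bound over $w$.

Now fix $\eps\in(0,1)$ and a vertex $w$ with $k:=D_w\ge ak_0$. Let $\cN$ be its set of neighbors in $G$, and let $\cH$ consist of the $m$ vertices with the largest degrees $D_v$. All additive errors below are of order
\begin{equation}\label{eq:R}
R:=k\sum_{v\in\cH}(D_v/n)^{\tau-2}+m^2=O\big(kk_0n^{2-\tau}m^{1/(\tau-1)}+m^2\big)=o(kk_0f_n).
\end{equation}
Here we used the bound on the $i$th largest degree, and that $k_0^2n^{2-\tau}$ is a positive power of $n$.

\smallskip\noindent\emph{The neighborhood.}
For each integer $0\le x<d_{\max}$, apply Lemma~\ref{lem:count} to the pairs $\{w,u\}$ with $u\ne w$ and $D_u>x$. With probability $1-O(n^{-2})$, for all these $x$,
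\[
\Big|\#\{u\in\cN\colon D_u>x\}-\sum_{D_u>x}p(k,D_u)\Big|\le\eps\sum_{D_u>x}p(k,D_u)+\min\{m,Q_n(x)\}.
\]
Indeed, including $u=w$ in the sum costs at most $1$, and both terms on the left lie in $[0,Q_n(x)]$. The minimum is the number of $u\in\cH$ with $D_u>x$. Multiply by $g(x+1)-g(x)$ and sum over $x$. This gives, simultaneously for all nondecreasing $g$ with $g(0)=0$,
\begin{equation}\label{eq:star}
\Big|\sum_{u\in\cN}g(D_u)-\sum_up(k,D_u)g(D_u)\Big|\le\eps\sum_up(k,D_u)g(D_u)+\sum_{u\in\cH}g(D_u).
\end{equation}
Consider the nondecreasing functions
\[
h(y)=\sum_up(k,D_u)p(D_u,y),\qquad \hat h(y)=\sum_{u\in\cN}p(D_u,y).
\]
We have $h\le k\psi$, and $\hat h\le2h+m$ by~\eqref{eq:star}. So the sums of $h(D_v)$ and of $\hat h(D_v)$ over $v\in\cH$ are $O(R)$. Next observe that
\[
S:=\sum_{u,v\in\cN}p(D_u,D_v)=\sum_{v\in\cN}\hat h(D_v),\qquad
\sum_vp(k,D_v)\hat h(D_v)=\sum_{u\in\cN}h(D_u),\qquad
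\sum_up(k,D_u)h(D_u)=t(k).
\]
Applying~\eqref{eq:star} to $\hat h$ and then to $h$ links these three quantities, and yields
\begin{equation}\label{eq:S}
|S-t(k)|\le3\eps\,t(k)+O(R).
\end{equation}

\noindent\emph{The edges inside the neighborhood.}
Reveal all edges at $w$. Then $\triangle(w)$ is the number of pairs in $\cN$ that are joined in the remainder. By Lemma~\ref{lem:count}, with probability $1-O(n^{-3})$,
\begin{equation}\label{eq:Sprime}
|2\triangle(w)-S'|\le\eps S'+2m,\qquad S':=\sum_{u,v\in\cN,\ u\ne v}p(D'_u,D'_v).
\end{equation}
The diagonal terms of $S$ add up to at most $\hat h(d_{\max})=O(R)$. For the other terms,
\[
0\le p(D_u,D_v)-p(D'_u,D'_v)\le(D_u-D'_u)\pi_v+(D_v-D'_v)\pi_u,\qquad\sum_{u\in\cN}(D_u-D'_u)\le k .
\]
Hence, by~\eqref{eq:star} with $g(x)=x/L_n$,
\[
0\le S-S'\le O(R)+2k\sum_{v\in\cN}\pi_v\le O(R)+4k\psi(k)+2k\sum_{v\in\cH}\pi_v=O(R).
\]
The last step uses $\psi(k)=O((d_{\max}/n)^{\tau-2})$ and $\pi_v=O((D_v/n)^{\tau-2})$. Together with~\eqref{eq:S} and~\eqref{eq:Sprime}, this gives $|2\triangle(w)-t(k)|\le7\eps\,t(k)+O(R)$ with probability $1-O(n^{-2})$. Since $\eps$ is arbitrary, \eqref{eq:R} and a union bound over $w$ finish the proof.
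\end{proof}

\section{Second moment method for small degrees}\label{sec:second}

In Range I a single vertex usually misses the hubs, so we average over many vertices.

\subsection{Proof of Proposition~\ref{prop:set}}

Given at most four distinct half-edges, and a vertex $u_i$ for each that owns none of them, the probability that each is paired to its vertex is at most $(1+o(1))\prod_i\pi_{u_i}$. There is asymptotic equality if the $u_i$ are distinct. After these pairings, the remainder joins two given distinct pairs $\{u,v\}$ and $\{u',v'\}$ with probability at most
\begin{equation}\label{eq:two}
(1+o(1))\,p(D_u,D_v)\,p(D_{u'},D_{v'}).
\end{equation}
To see this, assume that $u\notin\{u',v'\}$, and apply Lemma~\ref{lem:edge} before and after revealing all edges at $u$.

\paragraph{Truncation.}
Let
\[
x=\min\big\{\bar d,\ (K\sqrt{\log n})^{1/(\tau-2)}\big\},\qquad U=\{u\notin V\colon D_u\le x\}.
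\]
Since $K^2\ge M\gg n^{\tau-2}/\log n$, we have $x\gg\sqrt n$. By Proposition~\ref{prop:sums}(i), $n^{2-\tau}\ll\sigma(x)=O(f_n)$, and $\sigma(x)/f_n$ is within $o(1)$ of $\kappa$ times the minimum in Proposition~\ref{prop:set}.

Let $Z$ count the closed pairs at vertices of $V$ whose two partners lie in $U$. The probability that $V$ sends an edge to a vertex with $D_u>x$ is zero if $x=\bar d$, and otherwise $O(Kx^{2-\tau})=o(1)$. Next, \eqref{eq:moments} gives $K=O(nk^{2-\tau})$, so that
\begin{equation}\label{eq:inV}
\sum_{u\in V}\sum_v\pi_u\pi_vp(D_u,D_v)=\frac K{L_n}\psi(k)=O(n^{2-\tau}).
\end{equation}
Thus the expected number of closed pairs at $V$ with a partner in $V$ is $O(Mn^{2-\tau})$. It follows that $\sum_{w\in V}Y_w=Z+\op(Mf_n)$, and it suffices to show that $Z=M\sigma(x)+\op(Mf_n)$.

\paragraph{Mean.}
By Lemma~\ref{lem:edge},
\[
\expec_nZ\sim M\sum_{u,v\in U,\ u\ne v}\pi_u\pi_v\,p(D_u-1,D_v-1)\sim M\sigma(x).
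\]
Indeed, the sum differs from $\sigma(x)$ by $O(n^{2-\tau})$. The terms that meet $V$ are covered by~\eqref{eq:inV}. The diagonal costs at most $s$, and lowering the degrees by one costs at most $\sum_{u,v}\pi_u\pi_v(\pi_u+\pi_v)=2s$, with $s$ as in~\eqref{eq:s}.

\paragraph{Variance.}
We split $\expec_nZ^2$ according to the number of half-edges shared by two pairs, and use~\eqref{eq:two}. Disjoint pairs contribute at most
\[
(1+o(1))M^2\big(\sigma(x)^2+2s^2\big)\sim(\expec_nZ)^2,
\]
where $2s^2$ accounts for both pairs leading to the same two vertices. There are at most $4Mk$ ways to share exactly one half-edge. Say the shared half-edge leads to $u$, and the other two lead to $v$ and $v'$. Separating $v'\ne v$ from $v'=v$, these terms contribute at most
\[
(4+o(1))Mk\sum_{u,v\in U}\pi_u\pi_vp(D_u,D_v)\big(\psi(D_u)+\pi_v\big)=O\big(Mkf_n(x/n)^{\tau-2}\big)=O\big(M^2f_n^2/\sqrt{\log n}\big),
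\]
by the choice of $x$ and because $kK\le2M$. Pairs that share both half-edges contribute $2\expec_nZ=O(Mf_n)$. So the variance of $Z$ is $o(M^2f_n^2)$, and Chebyshev's inequality completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:small}

It remains to pass from prescribed degrees to degrees in $G$. Let
\[
V=\{w\colon D_w=k\},\qquad\cB=\big\{w\colon D_w\ge k,\ \ell_w\ge\max(1,D_w-k)\big\}.
\]
A vertex outside $\cB$ has $\Der_w=k$ if and only if it lies in $V$, and then $Y_w=2\triangle(w)$. Hence
\begin{equation}\label{eq:compare}
\big|N_k-|V|\big|\le|\cB|,\qquad\Big|2\triangle_k-\sum_{w\in V}Y_w\Big|\le\sum_{w\in\cB}Y_w .
\end{equation}
For $D_w\ge k$, Lemma~\ref{lem:loss} with $\eps=1$ gives $\prob_n(w\in\cB\mid\cA)=o(1)\me^{-b(D_w-k)}$. To count closed pairs at $w$, first reveal the partners of two of its half-edges, say at $u$ and $v$. Then reveal the other edges at $w$, which decides whether $w\in\cB$. Finally apply Lemma~\ref{lem:edge} to $u$ and $v$. Since $\sigma(\bar d)=O(f_n)$, this yields
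\[
\expec_nY_w=O(D_w^2f_n),\qquad\expec_n\big[Y_w\mathbf 1_{\{w\in\cB\}}\big]=o(1)\,\me^{-b(D_w-k)}D_w^2f_n .
\]
We now let the degrees be random again. By~\eqref{eq:law}, the sum $\sum_{w\colon D_w\ge k}D_w^2\me^{-b(D_w-k)}$ has mean $O(nk^{2-\tau})$. Markov's inequality therefore gives
\begin{equation}\label{eq:bad}
|\cB|=\op(nk^{-\tau}),\qquad\sum_{w\in\cB}Y_w=\op(nk^{2-\tau}f_n).
\end{equation}
Up to the parity correction, $|V|$ is binomial with mean $n\prob(D=k)\asymp nk^{-\tau}$. If this mean is bounded, then $k\to\infty$, the parity correction w.h.p.\ does not affect $V$, and $\cB$ is w.h.p.\ empty. This proves (iii).

If $k\ll n^{1/\tau}$, then $|V|/(n\prob(D=k))\plim1$. Convergence in probability can be checked along subsequences, so we may assume that this holds almost surely. Then $N_k/|V|\plim1$ by~\eqref{eq:compare} and~\eqref{eq:bad}, and in the notation of Proposition~\ref{prop:set},
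\[
Mf_n\asymp nk^{2-\tau}f_n=n^{3-\tau}k^{2-\tau}\log n,\qquad\frac{\log K}{\log n}=1-(\tau-1)\beta_n+o(1).
\]
In case (i), $Mf_n\to\infty$, and Proposition~\ref{prop:set} together with~\eqref{eq:compare} and~\eqref{eq:bad} gives~\eqref{eq:min}. In case (ii), $\expec_n\sum_{w\in V}Y_w=O(Mf_n)\to0$. So the integer $\triangle_k$ is $\op(1)$, and it vanishes w.h.p.\qed

\end{document}
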